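# Three new $(21_4)$ configurations, and the classification of the most symmetric ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two combinatorial types of geometric $(21_4)$ configurations were known, and it was asserted that they are the only polycyclic ones. We construct three more, all self-dual. Two are polycyclic with threefold rotational symmetry, so the asserted classification is false. The third has integer coordinates and no polycyclic realization, which answers a question of Berman, Gévay and Pisanski. We determine all geometric $(21_4)$ configurations with more than six projective symmetries. One of the new configurations also disproves a conjecture of Grünbaum on self-dual configurations. All proofs can be checked by hand.

## 1. Introduction

A *geometric $(n_4)$ configuration* consists of $n$ points and $n$ lines of the real projective plane, with each point on exactly four of the lines and each line through exactly four of the points.

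Isomorphisms, automorphisms and self-dualities refer to the incidence structure. A *symmetry* is a projective transformation preserving the configuration. A self-dual configuration has *rank 2* if it has a self-duality of order 2. It is *self-polar* if a polarity of the plane exchanges its points and lines. A configuration in the Euclidean plane is *polycyclic* if its rotation group is nontrivial and all orbits of points and of lines have the same size. We write $C_m$ and $D_m$ for the cyclic and dihedral groups of orders $m$ and $2m$.

### Previous results

Grünbaum and Rigby [7] constructed a $(21_4)$ configuration $\mathrm{GR}$ with the symmetry of a regular heptagon, and conjectured that there is no other. (The figure had already appeared in work of Kárteszi; see [5].) It can be deformed within its combinatorial type [2].

Berman, Gévay and Pisanski [1, Theorem 3.1] found a second type $\mathrm B$, which is self-dual and polycyclic with threefold rotational symmetry. To my knowledge these are the only two types in the literature. The same paper

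* states that $\mathrm B$ is the only $(21_4)$ configuration with a threefold polycyclic realization, and that there are exactly two geometric polycyclic $(21_4)$ configurations (Theorem 6.2, Corollary 6.3);
* asks for all geometric $(21_4)$ configurations with nontrivial symmetry (Problem 2);
* asks whether some geometric $(21_4)$ configuration has no polycyclic realization (Question 3);
* recalls Grünbaum's conjecture [6, Conjecture 5.8.1]: *every self-dual geometric configuration of rank 2 has a realization such that its polar, in a suitable circle, is congruent to the original configuration.*

For nearby sizes, Cuntz [4] constructed $(22_4)$ and $(26_4)$ configurations. Lu [8] constructed $(23_4)$ configurations, one of which was found independently by Strinz. Lu also classified by computer the configurations with a Klein four-group of symmetries for $n=22,23,26$.

### New results

**Theorem A.** *There are self-dual geometric $(21_4)$ configurations $\mathcal T,\mathcal H,\mathcal Q$ such that $\mathrm{GR},\mathrm B,\mathcal T,\mathcal H,\mathcal Q$ are pairwise non-isomorphic. Moreover:*

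1. *$\mathcal T$ and $\mathcal H$ are polycyclic with threefold rotational symmetry. The configuration $\mathcal H$ is self-polar and has all the symmetries of an equilateral triangle.*
2. *$\mathcal Q$ is self-polar, has integer coordinates, and has no polycyclic realization.*

Part 2 answers Question 3 of [1]. Part 1 shows that Theorem 6.2 and Corollary 6.3 of [1] are false as stated. The search in [1] runs through the voltage assignments on one reduced Levi graph, that of $\mathrm B$, and does not cover other reduced Levi graphs. The existence of $\mathrm B$ is not affected.

**Theorem B.** *Up to projective equivalence, exactly four geometric $(21_4)$ configurations have more than six symmetries:*

* *the heptagonal realization of $\mathrm{GR}$, with symmetry group $D_7$;*
* *two realizations $\mathcal T_+,\mathcal T_-$ of $\mathcal T$, with symmetry group $A_4$;*
* *$\mathcal Q$, with symmetry group $D_4$.*

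The list becomes incomplete if six symmetries are allowed, because of $\mathcal H$. Groups of order at most six are not classified here.

In the next theorem, a *realization* assigns distinct real points and distinct real lines so that all prescribed incidences hold. Additional incidences are allowed.

**Theorem C.** *The configuration $\mathcal T$ is self-dual of rank 2, and its automorphism group is $A_4$. Up to projective equivalence it has exactly two realizations, $\mathcal T_+$ and $\mathcal T_-$. Neither is mapped to itself by any correlation of the plane. Hence Grünbaum's Conjecture 5.8.1 is false.*

To distinguish the new configurations from the old ones we use two facts from [1, §§2, 4].

* **(K1)** $\operatorname{Aut}\mathrm{GR}$ has order 336. The Levi graph of $\mathrm{GR}$ is the bipartite double of the line graph of the Heawood graph. Thus the points of $\mathrm{GR}$ are the flags of the Fano plane, and distinct flags $(x,L),(x',L')$ are collinear exactly when $x\in L'$ or $x'\in L$.
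* **(K2)** $\operatorname{Aut}\mathrm B\cong C_6$.

Two points are called *collinear* if a line of the configuration contains both. Decimals are rounded values of explicit numbers and are used only to verify inequalities.

## 2. The integral configuration $\mathcal Q$

Write $\infty_m$ for the point at infinity of slope $m$, and $\ell_\infty$ for the line at infinity. The points of $\mathcal Q$ are
$$O=(0,0),\quad(\pm3,0),\ (0,\pm3),\quad(\pm1,\pm1),\quad(\pm1,\pm2),\ (\pm2,\pm1),\quad\infty_{\pm2},\ \infty_{\pm1/2}.$$
Its lines are the polars of these 21 points in the circle $x^2+y^2=3$. Both sets are invariant under the group $D_4$ of the square. The table gives one line from each orbit.

| point | polar | all points of $\mathcal Q$ on the polar |
|---|---|---|
| $O$ | $\ell_\infty$ | $\infty_{\pm2},\ \infty_{\pm1/2}$ |
| $(3,0)$ | $x=1$ | $(1,\pm1),\ (1,\pm2)$ |
| $(1,1)$ | $x+y=3$ | $(3,0),\ (2,1),\ (1,2),\ (0,3)$ |
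| $(1,2)$ | $x+2y=3$ | $(3,0),\ (1,1),\ (-1,2),\ \infty_{-1/2}$ |
| $\infty_2$ | $x+2y=0$ | $O,\ (2,-1),\ (-2,1),\ \infty_{-1/2}$ |

Each line has exactly four points. By polarity, each point is on exactly four lines. So $\mathcal Q$ is a self-polar $(21_4)$ configuration.

**Proposition 2.1.** *Every automorphism of $\mathcal Q$ fixes $O$. In particular, $\mathcal Q$ has no polycyclic realization.*

*Proof.* The points not collinear with $O$ are $(\pm3,0),(0,\pm3),(\pm1,\pm1)$. By the table, no line of $\mathcal Q$ contains three of them. For every other point $p$, some line does contain three points not collinear with $p$. It suffices to check one $p$ in each orbit.

| $p$ | lines through $p$ | three points on none of them | their line |
|---|---|---|---|
| $(3,0)$ | $x\pm y=3,\ x\pm2y=3$ | $(-1,1),(-2,-1),\infty_2$ | $y-2x=3$ |
| $(1,1)$ | $x=1,\ y=1,\ x+2y=3,\ 2x+y=3$ | $(-3,0),(-2,-1),(-1,-2)$ | $x+y=-3$ |
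| $(1,2)$ | $x=1,\ x+y=3,\ 2y-x=3,\ y=2x$ | $(0,-3),(-1,-1),(-2,1)$ | $2x+y=-3$ |
| $\infty_2$ | $\ell_\infty,\ 2x-y=0,\ 2x-y=\pm3$ | $(3,0),(2,-1),(1,-2)$ | $x-y=3$ |

Thus $O$ is determined by the incidence structure. In any realization it forms an orbit of size one. ∎

## 3. The dihedral configuration $\mathcal H$

Identify the Euclidean plane with $\mathbb C$ and put $\omega=e^{2\pi i/3}$. For $w\ne0$ let
$$L(w)=\{z:\operatorname{Re}(zw)=-\tfrac12\}.$$
The map $w\mapsto L(w)$ is the restriction of a polarity. For $0<\tau<1$ define
$$k=\sqrt{\frac{3+\tau^2}{1-\tau^2}},\qquad s=\frac{\sqrt3+i\tau}{k(1-\tau)},\qquad p=\frac k{\sqrt3},\qquad c=k\left(\frac1{\sqrt3(1+\tau)}-\frac{i\tau}{3-\tau}\right).$$
We have
$$\frac1s=\frac{\sqrt3-i\tau}{k(1+\tau)},\qquad \omega(\sqrt3+i\tau)=\frac{-\sqrt3(1+\tau)+i(3-\tau)}2.$$
Direct multiplication now gives, for every $\tau$,
$$\operatorname{Re}(\omega^2ps)=\operatorname{Re}(\omega^2p/s)=\operatorname{Re}(\omega cs)=\operatorname{Re}(\omega^2c/s)=-\tfrac12.\tag{1}$$

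At $\tau=0.59$ we have $|c|^2\approx0.985$, and at $\tau=0.6$ we have $|c|^2\approx1.012$. Fix $\tau\in(0.59,0.6)$ with $|c|=1$. Let
$$X=\{1,\omega,\omega^2\}\cdot\{s,\ 1/s,\ \bar s,\ 1/\bar s,\ c,\ \bar c,\ p\}.$$
The points of $\mathcal H$ are the elements of $X$, and its lines are the $L(w)$ with $w\in X$.

**Proposition 3.1.** *$\mathcal H$ is a self-polar polycyclic $(21_4)$ configuration, invariant under the group $D_3$ generated by $z\mapsto\omega z$ and $z\mapsto\bar z$.*

*Proof.* We have
$$|s|^2=\frac{1+\tau}{1-\tau},\qquad\tan\arg s=\frac\tau{\sqrt3},\qquad\tan\arg\bar c=\frac{\sqrt3\,\tau(1+\tau)}{3-\tau}.$$
These quantities and $p$ increase with $\tau$. Evaluating at the endpoints gives
$$1.96<|s|<2,\quad1.3<p<1.33,\quad18^\circ<\arg s<20^\circ,\quad33^\circ<\arg\bar c<35^\circ.$$
Hence the seven rotation orbits in $X$ are distinct, and there are 21 points and 21 lines.

Let $n(u)$ be the number of $j\in\{0,1,2\}$ with $\operatorname{Re}(\omega^ju)=-\frac12$. The line $L(w)$ contains exactly $n(zw)$ points of the orbit of $z$. Clearly $n(\bar u)=n(u)\le2$, and $n(u)=2$ exactly when $u^3=1$. We claim that $n(zw)$ is as follows.

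| $w\backslash z$ | $s$ | $1/s$ | $\bar s$ | $1/\bar s$ | $c$ | $\bar c$ | $p$ |
|---|---|---|---|---|---|---|---|
| $s$ | 0 | 2 | 0 | 0 | 1 | 0 | 1 |
| $1/s$ | 2 | 0 | 0 | 0 | 1 | 0 | 1 |
| $c$ | 1 | 1 | 0 | 0 | 0 | 2 | 0 |
| $p$ | 1 | 1 | 1 | 1 | 0 | 0 | 0 |

The entries 2 have $zw=1$. The entries 1 follow from (1) and $|zw|\ne1$. Up to conjugation, the remaining products $u=zw$ fall into four groups.

* The numbers $s\bar s$, $1/(s\bar s)$, $p^2$ are positive and differ from 1. The numbers $s/\bar s$, $c^2$ have modulus 1 and are not cube roots of unity. In both cases $n(u)=0$.
* The numbers $s^2$, $s\bar c$, $p\bar c$ have modulus greater than 1 and argument in $(30^\circ,60^\circ)$. Two of the values $\operatorname{Re}(\omega^ju)$ are positive, and the third is less than $-\sqrt3/2$.
* The number $\bar c/s$ has modulus less than $1/\sqrt3$ and argument in $(0^\circ,30^\circ)$. All three values are at least $-|u|\sqrt3/2>-\frac12$.
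* The number $s^{-2}$ has modulus less than $\frac12$.

This proves the table. Each row sums to 4, so by symmetry every line has exactly four points. By polarity, every point is on exactly four lines. The rotation group is $C_3$, because exactly three points have modulus $p$. All its orbits have size 3. ∎

## 4. The tetrahedral configuration $\mathcal T$

### 4.1 Notation

Indices are taken modulo 3. Let $e_i$ be the coordinate points and $E_i=\{x_i=0\}$ the coordinate lines. Let
$$V=\{\operatorname{diag}(g_1,g_2,g_3):g_i=\pm1,\ g_1g_2g_3=1\}=\{1,\sigma_1,\sigma_2,\sigma_3\},$$
where $\sigma_i$ has $+1$ in position $i$. Call a point *general* if it is on no $E_i$, and a line *general* if it passes through no $e_i$. The line joining a general point $q$ to $\sigma_iq$ passes through $e_i$. Therefore:

$(\ast)$ A general line contains at most one point of each $V$-orbit of general points. The dual statement also holds.

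For a general point $p=(\pi_1:\pi_2:\pi_3)$, let $P_i(p)$ be the line
$$-\frac{2x_i}{\pi_i}+\frac{x_{i+1}}{\pi_{i+1}}+\frac{x_{i+2}}{\pi_{i+2}}=0.$$
If the line $e_ip$ meets $E_i$ in $b$, then $P_i(p)$ joins $p$ to the other point $\sigma_{i+1}b$ of the orbit $Vb$.

Let $p,q$ be general points. Suppose the coordinatewise quotient $q/p$ is proportional to $(1,r,t)$ in positions $(i,i+1,i+2)$. Then, for $g\in V$,
$$q\in P_i(p)\iff r+t=2,\qquad gp\in P_{i+1}(q)\iff g_i-\frac{2g_{i+1}}r+\frac{g_{i+2}}t=0.\tag2$$
When $r=2-t$, the second condition becomes
$$t^2-5t+2=0\ \ (g=\sigma_i),\qquad t^2-3t-2=0\ \ (g=\sigma_{i+1}),\qquad t^2-t+2=0\ \ (g=\sigma_{i+2}).\tag3$$
The last equation has no real root.

### 4.2 Construction

Let $t=(5\pm\sqrt{17})/2$ and $r=2-t$. Thus $(r,t)\approx(-2.562,4.562)$ or $(1.562,0.438)$. Put
$$p_1=(1:1:1),\qquad p_2=(1:r:t),\qquad p_3=(t:r:rt).$$
For each $i$, the quotient $p_{i+1}/p_i$ is proportional to $(1,r,t)$ in positions $(i,i+1,i+2)$.

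Write $P_i=P_i(p_i)$, and for $g\in V$ put $p_i^g=gp_i$ and $P_i^g=gP_i$. Let $a_i^+=P_i\cap E_i$, and let $A_i^+$ be the line $e_ip_i$. Let $a_i^-$ and $A_i^-$ be their images under $\sigma_{i+1}$.

The configuration $\mathcal T_\pm$ has the $3+6+12$ points $e_i,a_i^\varepsilon,p_i^g$ and the $3+6+12$ lines $E_i,A_i^\varepsilon,P_i^g$. By (2) and (3), it has the incidences
$$\begin{aligned}
E_i&:\quad e_{i+1},\ e_{i-1},\ a_i^+,\ a_i^-;\\
A_i^\varepsilon&:\quad e_i,\ a_i^{-\varepsilon},\ \text{the two }p_i^g\text{ with }g_i=\varepsilon;\\
P_i^g&:\quad a_i^{g_i},\ p_i^g,\ p_{i+1}^g,\ p_{i-1}^{g\sigma_{i-1}}.
\end{aligned}\tag4$$
Each point occurs four times in this list. Let $\mathcal T$ be the incidence structure (4).

We check that there are no coincidences and no further incidences. The numbers $1,|r|,|t|$ are distinct. So the orbits $Vp_i$ are distinct, and $A_i^\varepsilon$ contains no $p_j^g$ with $j\neq i$. The quotient of the coefficient vectors of $P_i$ and $P_{i+1}$ is proportional to $(-2,-r/2,t)$ in positions $(i,i+1,i+2)$, and these entries also have distinct absolute values. So the orbits $VP_i$ are distinct, and $P_i^g$ contains no $a_j^\varepsilon$ with $j\ne i$. Together with $(\ast)$, this shows that $\mathcal T_\pm$ are geometric $(21_4)$ configurations.

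**Polycyclicity.** The map
$$\rho(x_1:x_2:x_3)=(x_3:rx_1:tx_2)$$
has order 3, normalizes $V$, and sends $e_i,p_i$ to $e_{i+1},p_{i+1}$. So it is a symmetry, it moves every point and line of the configuration, and $\langle V,\rho\rangle\cong A_4$. Its invariant line is
$$\theta x_1+(\theta^2/r)x_2+x_3=0,\qquad\theta=\sqrt[3]{rt}\in\mathbb R.$$
In $K=\mathbb Q(\sqrt{17})$, the algebraic integer $rt=2-3t$ has norm $-8$ and trace $-11$. A cube root in $K$ would have norm $-2$ and an integer trace $n$ with $n^3+6n=-11$. There is no such $n$. Hence $1,\theta,\theta^2$ are linearly independent over $K$, and the invariant line contains no point of $\mathcal T_\pm$.

Send this line to infinity. In a suitable Euclidean metric $\rho$ becomes a rotation of order 3. By §4.5 the symmetry group is $A_4$, so the rotation group is exactly $\langle\rho\rangle$. This realization is polycyclic.

**Self-duality.** Consider the involution
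$$e_i\leftrightarrow E_i,\qquad a_i^\varepsilon\leftrightarrow A_i^{-\varepsilon},\qquad p_i^g\leftrightarrow P_i^{g\sigma_{i+1}}.$$
It turns $p_{i+1}^g\in P_i^g$ into $p_i^{g\sigma_{i+1}}\in P_{i+1}^{g\sigma_{i+2}}$, which is in (4) because $\sigma_{i+2}\sigma_i=\sigma_{i+1}$. So it exchanges the last two families of incidences in (4). It turns $a_i^{g_i}\in P_i^g$ into $p_i^{g\sigma_{i+1}}\in A_i^{-g_i}$, which is in (4) because $(g\sigma_{i+1})_i=-g_i$. The other incidences are visibly preserved. Hence $\mathcal T$ is self-dual of rank 2.

### 4.3 A characterization

**Lemma 4.1.** *Let $t_1,t_2,t_3$ be real roots of equations in (3), and put $r_i=2-t_i$. Let $q_1,\dots,q_4$ be general points such that $q_{i+1}/q_i$ is proportional to $(1,r_i,t_i)$ in positions $(i,i+1,i+2)$, for $i=1,2,3$. If $q_4\in Vq_1$, then $t_1=t_2=t_3$.*

*Proof.* Multiplying the three quotients gives $|t_2r_3|=|t_3r_1|=|t_1r_2|$. The four possible roots have absolute values $0.438,\ 0.562,\ 3.562,\ 4.562$. The possible values of $|r_i|$ are $1.562$ and $2.562$. Their ratio, $1.64$, is not a ratio of two of the former four numbers. So the product $|t_ir_j|$ determines $t_i$. ∎

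**Proposition 4.2.** *A $V$-invariant geometric $(21_4)$ configuration containing all $e_i$ and all $E_i$ is projectively equivalent to $\mathcal T_+$ or $\mathcal T_-$.*

*Proof.* Each $E_i$ carries two further points $a_i^\pm$, and each $e_i$ is on two further lines $A_i^\pm$. The other twelve points are general and form three orbits. The same holds for the other twelve lines.

The involution $\sigma_i$ preserves $A_i^\varepsilon$ and fixes only two of its points, namely $e_i$ and $A_i^\varepsilon\cap E_i$. By parity, $A_i^\varepsilon$ contains $e_i$, one of $a_i^\pm$, and two general points of one orbit $\Pi_i$.

By $(\ast)$, a general point is on at most three general lines of the configuration, so it is on some $A_i^\varepsilon$. Hence $\Pi_1,\Pi_2,\Pi_3$ are the three general orbits, and each general point is on exactly one line of each general line orbit. Dually, the general line orbits are $\Lambda_1,\Lambda_2,\Lambda_3$, where the lines of $\Lambda_i$ pass through $a_i^\pm$, and each general line meets each $\Pi_j$ once. The line of $\Lambda_i$ through $p\in\Pi_i$ must be $P_i(p)$.

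For $i\ne j$ define the *twist* $m_{ij}\in V$ as follows. Take $p\in\Pi_i$, and let $q$ be the point of $\Pi_j$ on $P_i(p)$. Then $m_{ij}p$ is the point of $\Pi_i$ on $P_j(q)$. Since $V$ is abelian, this does not depend on $p$, and $m_{ij}=m_{ji}$. Also $m_{ij}\ne1$, since two lines cannot share two points.

Choose $q_1\in\Pi_1$. For $i=1,2,3$ let $q_{i+1}$ be the point of $\Pi_{i+1}$ on $P_i(q_i)$. By (2), (3) and Lemma 4.1, the three quotients have the same parameter $t$. So either $m_{i,i+1}=\sigma_i$ for all $i$, or $m_{i,i+1}=\sigma_{i+1}$ for all $i$. Reversing the cyclic order of the coordinates turns the second case into the first. In the first case $t^2-5t+2=0$, and the diagonal map sending $q_1$ to $(1:1:1)$ yields $\mathcal T_+$ or $\mathcal T_-$. ∎

### 4.4 Rigidity

No symmetry is assumed in the next statement.

**Proposition 4.3.** *Every realization of $\mathcal T$ is projectively equivalent, with its labels, to $\mathcal T_+$ or $\mathcal T_-$.*

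*Proof.* The lines $E_i$ are distinct, so we may take the $e_i$ as coordinate points. The points are distinct, so all $p_i^g$ are general.

Use the affine coordinates $(x_1/x_3,x_2/x_3)$, and write $g=\operatorname{diag}(\varepsilon,\delta,\varepsilon\delta)$. The lines $A_1^\varepsilon$ are horizontal and the lines $A_2^\delta$ are vertical. Hence
$$a_1^{-\varepsilon}=(0,\eta_\varepsilon),\quad a_2^{-\delta}=(\xi_\delta,0),\quad p_1^g=(X_{\varepsilon\delta},\eta_\varepsilon),\quad p_2^g=(\xi_\delta,Y_{\varepsilon\delta}),$$
where all the named numbers are nonzero. Put $\mu=\xi_+/\xi_-\ne1$ and $S=\mu+\mu^{-1}$. Then $S\neq2$, and $S\ne1$ because $\mu$ is real.

Fix $\varepsilon$ and put
$$\lambda=\eta_{-\varepsilon}/\eta_\varepsilon\ne1,\qquad u_\delta=X_{\varepsilon\delta}/\xi_\delta,\qquad v_\delta=Y_{\varepsilon\delta}/\eta_\varepsilon.$$
The points $a_1^\varepsilon,p_1^g,p_2^g$ lie on $P_1^g$, and the points $a_2^\delta,p_2^g,p_1^{g\sigma_1}$ lie on $P_2^g$. This gives
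$$u_\delta v_\delta=\lambda u_\delta+1-\lambda,\qquad(u_{-\delta}-1)v_\delta=\mu^\delta-1.\tag5$$
Eliminating $v_\delta$,
$$\lambda u_+u_-+(1-\lambda)(u_++u_--1)=\mu^\delta u_\delta.\tag6$$
The left side does not depend on $\delta$. Call it $w_\varepsilon$. Then $u_\delta=\mu^{-\delta}w_\varepsilon$, so
$$X_{\varepsilon+}/X_{\varepsilon-}=\mu^{-1},\quad\text{independently of }\varepsilon.\tag7$$

Put $F_\varepsilon=(u_+-1)(u_--1)=w_\varepsilon^2-Sw_\varepsilon+1$. Equation (6) becomes
$$\frac{\eta_{-\varepsilon}}{\eta_\varepsilon}\,F_\varepsilon=1-(S-1)w_\varepsilon.\tag8$$
By (5), $v_+v_-F_\varepsilon=2-S\ne0$. Therefore $F_\varepsilon\ne0$ and
$$Y_{\varepsilon+}Y_{\varepsilon-}=\frac{\eta_+\eta_-(2-S)}{1-(S-1)w_\varepsilon}.\tag9$$

The list (4) is invariant under the cyclic shift of indices, so the shifted form of (7) also holds. It concerns the coordinate $x_2/x_1=Y_{\varepsilon\delta}/\xi_\delta$ of $p_2^g$. It says that the ratio of its values at $g_3=+1$ and $g_3=-1$ does not depend on $g_2$. Since $g_2=\delta$ and $g_3=\varepsilon\delta$, this reads
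$$Y_{++}/Y_{-+}=Y_{--}/Y_{+-}.$$
So the left side of (9) does not depend on $\varepsilon$. As $S\ne1$, we get $w_+=w_-=:w$, and then $F_+=F_-$. Now (8) gives $\eta_+^2=\eta_-^2$, so $\eta_-=-\eta_+$.

By the cyclic shift, each pair $a_i^\pm$ is a $V$-orbit. In particular $\mu=-1$, and so
$$p_1^g=(-\delta w\xi_+,\ \varepsilon\eta_+)=gp_1^1.$$
By the cyclic shift again, $p_i^g=gp_i^1$ for all $i$ and $g$.

It follows that $P_i^1=P_i(p_i^1)$. By (4), (2) and (3), each quotient $p_{i+1}^1/p_i^1$ has a parameter $t_i$ with $t_i^2-5t_i+2=0$. By Lemma 4.1 the $t_i$ are equal. A diagonal map sending $p_1^1$ to $(1:1:1)$ finishes the proof. ∎

### 4.5 Proof of Theorem C

Four distinct points on a real projective line have, over all orderings, exactly one cross-ratio in $(0,\frac12]$. Call it their *shape*. The same applies to four concurrent lines.

The nine lines $E_i,A_i^\varepsilon$ carry harmonic quadruples, of shape $\frac12$. The twelve lines $P_i^g$ form one $A_4$-orbit. On $P_1$, the function $x_3/x_1$ takes the values
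$$\infty,\quad1,\quad t,\quad t-2$$
at $a_1^+,p_1,p_2,\sigma_3p_3$. This quadruple has shape $\kappa_+\approx0.438$ in $\mathcal T_+$ and shape $\kappa_-\approx0.219$ in $\mathcal T_-$. So $\mathcal T_+$ and $\mathcal T_-$ are not projectively equivalent, even without labels. By Proposition 4.3 they are the only realizations.

The four lines through $p_1$ have coefficient vectors
$$[0:1:-1],\qquad[-2:1:1],\qquad[1:2/r:-1/t],\qquad[r:t:-2].$$
Let $t'$ be the other root of $t^2-5t+2$. The parameter $[l_1:l_2:l_3]\mapsto-2l_3/l_1$ on this pencil takes the values
$$\infty,\quad1,\quad2/t=t',\quad4/r=t'-2.$$
Thus in $\mathcal T_\pm$ the pencil at $p_1$ has shape $\kappa_\mp$, while every line has shape $\frac12$ or $\kappa_\pm$. Correlations preserve cross-ratios, so no correlation maps $\mathcal T_\pm$ to itself. A polarity followed by a congruence is a correlation. Since $\mathcal T$ has rank 2, Grünbaum's conjecture fails.

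It remains to find $\operatorname{Aut}\mathcal T$. Relabelling $\mathcal T_\pm$ by an automorphism gives a realization with the same shapes. By Proposition 4.3, the automorphism is therefore induced by a symmetry.

A symmetry permutes the $e_i$, since these are the points on four harmonic lines. So it is monomial and normalizes $V$. It cannot exchange $e_1$ and $e_2$: conjugation by it would then fix the twist $m_{12}=m_{21}=\sigma_1$ while sending $\sigma_1$ to $\sigma_2$. After composing with a power of $\rho$, a symmetry is therefore diagonal. It has finite order, because the configuration contains four points in general position. So it lies in $V$.

Hence $\operatorname{Aut}\mathcal T$ and the symmetry group of $\mathcal T_\pm$ both equal $\langle V,\rho\rangle\cong A_4$. ∎

## 5. Proof of Theorem A

Only the non-isomorphism statement remains.

Each of $\mathrm{GR},\mathrm B,\mathcal T,\mathcal H$ has an automorphism with no fixed point. By Proposition 2.1, $\mathcal Q$ is isomorphic to none of them.

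The group $\operatorname{Aut}\mathcal T\cong A_4$ has order 12 and no subgroup $D_3$. So $\mathcal T$ is not isomorphic to $\mathrm{GR}$, $\mathrm B$ or $\mathcal H$. Since $C_6$ has no subgroup $D_3$, we also have $\mathcal H\not\cong\mathrm B$.

Finally we compare $\mathcal H$ with $\mathrm{GR}$. By the table in §3, exactly 18 points of $\mathcal H$ are collinear with their image under the rotation of order 3. All subgroups of order 3 in $\operatorname{Aut}\mathrm{GR}$ are conjugate, by (K1) and Sylow's theorem. So it suffices to make the same count for one of them.

Take the Fano plane on $\mathbb Z_7$ with lines $L_j=j+\{1,2,4\}$, and the map $x\mapsto2x$. Its seven orbits on flags are represented by $(j+1,L_j)$. Such a flag is collinear with its image exactly when $1-j$ or $j+2$ lies in $\{1,2,4\}$, that is, when $j\in\{0,2,4,6\}$. This gives 12 points, so $\mathcal H\not\cong\mathrm{GR}$. ∎

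## 6. Proof of Theorem B

### 6.1 Reduction to five groups

The reduction to subgroups of $SO(3)$ and the orbit count below follow Lu [8].

Let $\mathcal C$ be a geometric $(21_4)$ configuration with symmetry group $G$. Since $\mathcal C$ contains four points in general position, $G$ is finite. So $G\subset PGL_3(\mathbb R)\cong SL_3(\mathbb R)$ is conjugate to a subgroup of $SO(3)$. It is therefore cyclic, dihedral, $A_4$, $S_4$ or $A_5$. A cyclic or dihedral subgroup acts in a suitable affine chart by rotations and reflections fixing the origin $O$. Call a line of $\mathcal C$ through $O$ *central*.

Consider a rotation of order $m\ge3$ in $G$. Put $m'=m$ for odd $m$ and $m'=m/2$ for even $m$. Points at infinity and central lines have orbits of size $m'$. Apart from these, $O$ and $\ell_\infty$, all points and lines have orbits of size $m$. We call them *ordinary*.

* Suppose $4\mid m$. Since 21 is odd, $O$ and $\ell_\infty$ belong to $\mathcal C$. Then $m'\mid4$, so $m\in\{4,8\}$. By parity under the half-turn, each of the four central lines contains $O$, one point at infinity and one pair $\pm z$. There are 16 ordinary points, 8 of them on central lines. There are 16 ordinary lines, 8 of them through points of $\mathcal C$ at infinity.
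* Otherwise $m'\geq 3$ is odd and does not divide 4. So $O$ and $\ell_\infty$ do not belong to $\mathcal C$, and $m'\mid21$. Hence $m\in\{3,6\}$ or $7\mid m$.

Consequently, if $|G|>6$ then $G$ contains $A_4$, $C_8$, $D_6$, $C_7$ or $D_4$.

For $C_8$, $D_6$ and $C_7$ we use the matrix of the reduced Levi graph (see [3]). Write $u\equiv v$ if $u/v$ is an $m$-th root of unity. Represent the ordinary point orbits by $z_i\in\mathbb C^*$. Represent the ordinary line orbits by $l_j\in\mathbb C^*$, where $l$ stands for the line $\operatorname{Re}(zl)=1$. Put
$$N_{ij}=\#\{\zeta:\zeta^m=1,\ \operatorname{Re}(\zeta z_il_j)=1\}\le2.$$
This is the number of points of orbit $i$ on a line of orbit $j$. It is also the number of lines of orbit $j$ through a point of orbit $i$. We have $N_{ij}=2$ exactly when
$$z_il_j\equiv W_a:=\frac{e^{\mathrm i a\pi/m}}{\cos(a\pi/m)}\quad\text{for an integer }1\le a<m/2.$$
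Call $a$ the *span* of the entry. Spans in one row or column are different, since the orbits are different. Note that $\overline{W_a}\equiv W_a$. Put $w_{ij}=|z_il_j|$.

### 6.2 The group $A_4$

Take $V$ as its normal four-group. Since 21 is odd, $\mathcal C$ contains some $e_i$ and some $E_j$. Applying an element of order 3, it contains all of them. By Proposition 4.2, $\mathcal C$ is $\mathcal T_+$ or $\mathcal T_-$.

### 6.3 The group $C_8$ does not occur

Let $z_1$ be the orbit on central lines and $l_1$ the orbit through points at infinity. The row and column sums of $N$ are $(3,4)$, so $N=\begin{pmatrix}1&2\\2&2\end{pmatrix}$.

The lines of $l_1$ are parallel to central lines, so $\arg(z_1l_1)\in\frac\pi4\mathbb Z$. As $N_{11}=1$, this forces $w_{11}=1$. Then $w_{11}w_{22}=w_{12}w_{21}$ gives
$$\cos\tfrac{c\pi}8=\cos\tfrac{a\pi}8\cos\tfrac{b\pi}8\qquad\text{with }a,b,c\in\{1,2,3\}.$$
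The left side is $0.924$, $0.707$ or $0.383$. The right side is $0.854$, $0.653$, $0.5$, $0.354$, $0.271$ or $0.146$. This is a contradiction.

### 6.4 The group $D_6$ does not occur

Here $m=6$ and $O\notin\mathcal C$. By parity, a central line contains two pairs $\pm z$, from different ordinary orbits. There are at most three ordinary point orbits, so there is at most one orbit of central lines. Since 21 is odd, there is exactly one. Dually, there is exactly one orbit at infinity.

Thus $N$ is a $3\times3$ matrix with row and column sums $(3,3,4)$. Moreover $\arg z_1=\arg z_2$ and $\arg l_1=\arg l_2$ modulo $\pi/3$.

Reflections preserve the central orbit, the orbit at infinity, and the orbits $z_3$ and $l_3$. Taking the real axis as a mirror, all $z_i$ and $l_j$ therefore have argument in $\frac\pi6\mathbb Z$. So $N_{ij}=1$ means $z_il_j\equiv1$. In particular, no row or column has two entries 1. Also, $N_{ij}=2$ means $z_il_j\equiv\frac2{\sqrt3}e^{\mathrm i\pi/6}$ or $z_il_j\equiv2$.

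Column 3 therefore has two entries 2. Their arguments differ modulo $\pi/3$, so one of them is $N_{33}$. The same holds for row 3. After renumbering,
$$N=\begin{pmatrix}0&1&2\\1&2&0\\2&0&2\end{pmatrix}.$$
Now $w_{12}=w_{21}=1$. Comparing arguments gives $w_{22}=2$, so $w_{11}=\frac12$. Also $w_{13}=w_{31}$ is the element of $\{2/\sqrt3,2\}$ different from $w_{33}$. The identity $w_{11}w_{33}=w_{13}w_{31}$ then reads $1=4/3$ or $1/\sqrt3=4$, a contradiction.

### 6.5 The group $C_7$

There are three point orbits and three line orbits. A line through $O$ contains at most one point of each orbit, so there are no central lines. Dually, there are no points at infinity.

Let $J$ be the all-ones matrix. Then $2J-N$ is a nonnegative integer matrix with row and column sums 2, hence a sum of two permutation matrices. After renumbering, $N$ is one of
$$\text{(I)}\ \begin{pmatrix}0&2&2\\2&0&2\\2&2&0\end{pmatrix},\qquad\text{(II)}\ \begin{pmatrix}2&2&0\\1&1&2\\1&1&2\end{pmatrix},\qquad\text{(III)}\ \begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.$$
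Put $\vartheta=\pi/7$. Then $\cos\vartheta,\cos2\vartheta,\cos3\vartheta\approx0.90097,\ 0.62349,\ 0.22252$.

**Type I.** This is the known celestial case [6, §3.7]. We have $w_{12}w_{23}w_{31}=w_{21}w_{32}w_{13}$. The ten products of three of the above cosines are distinct:
$$0.731,\ 0.506,\ 0.350,\ 0.242,\ 0.181,\ 0.125,\ 0.087,\ 0.045,\ 0.031,\ 0.011.$$
So both sides involve the same multiset of spans.

An entry $(i,j)$ on one side shares a row or column with every entry on the other side except $(j,i)$. Hence $(i,j)$ and $(j,i)$ have equal spans, and the three pairs $\{i,j\}$ have different spans. Up to renumbering there is only one such assignment. It determines all orbits from $z_1$. So there is only one configuration of type I, up to similarity. Its three point orbits have different radii.

**Type II.** Normalize $z_1=1$. Then the line orbits $l_1$ and $l_2$ are invariant under complex conjugation. The 49 pairs consisting of one line from each fall into seven rotation classes. We can index the classes by $\mathbb Z_7$ so that conjugation acts as $d\mapsto-d$.

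The pairs meeting in the orbit $z_1$ form four classes. This set is invariant under conjugation, so the remaining classes are $0,d,-d$ for some $d\ne0$. Each of the orbits $z_2,z_3$ accounts for exactly one of these.

Column 3 gives $z_2/z_3\equiv W_a/W_b$ with $a\ne b$. So $|z_2|\ne|z_3|$, and the two classes cannot be $d$ and $-d$. One of the two orbits therefore has class 0 and is invariant under conjugation. Since $z_2/z_3\equiv W_a/W_b$, so is the other. Then both have class 0, a contradiction.

**Type III.** Let $a_i$ be the span of $N_{ii}$. Put $h_{ij}=\log(w_{ij}/w_{ji})$, so that
$$h_{12}+h_{23}+h_{31}=0.\tag{10}$$
Fix $i\ne j$ and write $a=a_i$, $b=a_j$. There are $\alpha,\beta\in(-\frac\pi2,\frac\pi2)$ with $z_il_j\equiv e^{\mathrm i\alpha}/\cos\alpha$ and $z_jl_i\equiv e^{\mathrm i\beta}/\cos\beta$.

The product of these two numbers is $\equiv W_aW_b$. So $|\alpha+\beta|=k\vartheta$, where $0\le k\le6$ has the parity of $a+b$. With $X=\cos k\vartheta$ and $Y=\cos(\alpha-\beta)$, we get
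$$X+Y=\cos(a+b)\vartheta+\cos(a-b)\vartheta,\qquad\cosh h_{ij}=\frac{\cos^2\alpha+\cos^2\beta}{2\cos\alpha\cos\beta}=\frac{1+XY}{X+Y}.$$
If $k=a+b$ or $k=|a-b|$, then $\{|\alpha|,|\beta|\}=\{a\vartheta,b\vartheta\}$. This would give $N_{ij}=2$, which is excluded. Of the other values of $k$, only the following give $Y\le1$.

| spans $a,b$ | $k$ | $Y$ | $\cosh h_{ij}$ | $\lvert h_{ij}\rvert$ |
|---|---|---|---|---|
| $1,3$ | 0 | $-0.599$ | 1 | 0 |
| $2,2$ | 2 | $0.154$ | 1.41 | 0.88 |
| $2,3$ | 3 | $0.055$ | 3.65 | 1.97 |
| $3,3$ | 2 | $-0.524$ | 6.80 | 2.60 |
| $3,3$ | 4 | $0.322$ | 9.38 | 2.93 |

So the spans $a_1,a_2,a_3$ are $(1,3,3)$, $(2,2,2)$, $(2,2,3)$, $(2,3,3)$ or $(3,3,3)$ in some order. In no case is one of the three numbers $|h_{ij}|$ the sum of the other two. This contradicts (10).

Thus only one configuration admits $C_7$, and it must be the heptagonal $\mathrm{GR}$. Its group is dihedral. Because the three radii differ, the group is exactly $D_7$.

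### 6.6 The group $D_4$

In this subsection, orbits are $D_4$-orbits. Suppose first that the four central lines are the four mirrors. Then Proposition 4.2 applies to the group $(x,y)\mapsto(\pm x,\pm y)$. This is impossible, since $A_4$ does not contain $D_4$.

So the central lines form one orbit, and none has slope $0,\infty$ or $\pm1$. The eight ordinary points on them form an orbit $\Pi$. The eight ordinary lines parallel to them form an orbit $\Lambda$. Let $\Pi'$ and $\Lambda'$ be the other eight ordinary points and lines. Each of $\Pi',\Lambda'$ is one orbit of size 8 or two orbits of size 4.

A line orbit of size 4 consists of the extended sides of a square, and we call it a *square*. We use three observations.

* **(a)** An ordinary line contains at most two points of an orbit, since ordinary orbits lie on circles. The dual statement also holds.
* **(b)** If a line in an orbit of size 8 contains two points of one orbit, they differ by a quarter-turn. Indeed, a half-turn would make the line central, and a reflection would preserve it. A line contains only one pair of ordinary points differing by a quarter-turn.
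* **(c)** A side of a square is preserved by a reflection, and its point at infinity is not in $\mathcal C$. By parity it contains two mirror pairs of points, and by (a) they come from different orbits. Dually, an ordinary point in an orbit of size 4 lies on two mirror pairs of lines, from different orbits.

Suppose $\Pi'$ and $\Lambda'$ are both single orbits. Then a line of $\Lambda'$ has two points in $\Pi$ and two in $\Pi'$, contrary to (b). Passing to the polar configuration if necessary, we may therefore assume that $\Lambda'$ consists of two squares. This is harmless because $\mathcal Q$ is self-polar. The two squares are parallel or at $45^\circ$ to each other. We may rescale, and we may rotate by $45^\circ$.

**Case 1: $\Pi'$ is one orbit.** By (c), every ordinary point is on exactly one side of each square. So each point of $\Pi'$ is on two lines of $\Lambda$. Each line of $\Lambda$ therefore has two points in $\Pi'$ and one in $\Pi$.

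Two parallel squares have only eight finite common points, so the squares are at $45^\circ$. Write them as $x=\pm1,\ y=\pm1$ and $\pm x\pm y=\kappa$. Their common points are the orbits of $(1,\kappa+1)$ and $(1,\kappa-1)$. Hence, for some $t\notin\{0,\pm1\}$, we have $(1,t)\in\Pi'$ and $(1,t-2)\in\Pi$.

By (b), $\Lambda$ contains the line through $(1,t)$ and $(-t,1)$:
$$(1-t)x+(1+t)y=1+t^2.$$
Substituting the eight points of $\Pi$, with $\delta=\pm1$, gives the following conditions.

| point | condition |
|---|---|
| $(\delta,\,t-2)$ | $\delta(1-t)=t+3$ |
| $(\delta,\,2-t)$ | $(t-1)(2t+1+\delta)=0$ |
| $(2-t,\,\delta)$ | $\delta(1+t)=3t-1$ |
| $(t-2,\,\delta)$ | $\delta(1+t)=2t^2-3t+3$ |

All real solutions lie in $\{0,\pm1\}$, a contradiction.

**Case 2: $\Pi'$ is two orbits.** By (c), each point of $\Pi'$ is on two sides of some square. So the two orbits of $\Pi'$ are the vertex sets of the two squares, and each vertex is on two lines of $\Lambda$. Consequently:

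* each point of $\Pi$ is on one side of each square;
* each line of $\Lambda$ contains one vertex of each square and one point of $\Pi$.

Suppose the squares are parallel, with vertices $(\pm1,\pm1)$ and $(\pm t,\pm t)$, where $t>1$. Then $\Pi$ is the orbit of $(1,t)$, and $\Lambda$ contains the line
$$(t-1)x+(t+1)y=2t$$
through $(1,1)$ and $(-t,t)$. This line is parallel to a central line, so $\frac{t-1}{t+1}=\frac1t$, that is, $t^2-2t-1=0$. Its point in $\Pi$ has $x\ne1,-t$ and $y\ne1,t$, so it is $(-1,-t)$ or $(t,-1)$. The first makes the left side negative. The second gives $t^2-2t-1=2t$. Both are impossible.

So the squares are at $45^\circ$. We may take the first to have vertices $(\pm1,\pm1)$, and assume that a line of $\Lambda$ joins $(1,1)$ to a vertex $(t+1,0)$ of the second. This line is $x+ty=t+1$, with $t\notin\{0,\pm1\}$. Let $\Pi$ be the orbit of $(1,r)$, where $r>0$. Then:

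1. $r\in\{|t|,\ 1/|t|\}$, because the line is parallel to a central line;
2. $r\in\{|t|,\ |t+2|\}$, because $\Pi$ lies on the second square;
3. $r\in\{|1+2/t|,\ |2t+1|\}$, because the point of $\Pi$ on the line has $x=-1$ or $y=-1$.

Suppose $r\ne|t|$. Conditions 1 and 2 give $|t(t+2)|=1$, so $t=-1\pm\sqrt2$. Condition 3 gives $|t+2|=1$ or $|t(2t+1)|=1$, whose real solutions are all rational. This is a contradiction.

So $r=|t|$, and condition 3 gives $t=2$ or $t=-\frac13$. Each value determines $\mathcal C$. The value $t=2$ gives $\mathcal Q$. The value $t=-\frac13$ gives the image of $\mathcal Q$ under $(x,y)\mapsto\frac13(x+y,\,x-y)$.

Finally, the symmetry group of $\mathcal Q$ contains $D_4$. It contains neither $A_4$ (by §6.2 and Theorem A) nor $C_8$ (by §6.3). By §6.1 it equals $D_4$. The four configurations in Theorem B are pairwise inequivalent by Theorems A and C. ∎
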